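\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ue}{u_\epsilon}
\newcommand{\uw}{u_{\mathrm{w}}}
\newcommand{\pv}{\mathrm{p.v.}\!\int_\R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Rate of Convergence in the Zero-Dispersion Limit of the Benjamin-Ono Cauchy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how fast solutions of the Benjamin-Ono equation approach their weak zero-dispersion limit, measuring the error by its largest integral over an interval. For smooth data of finite type the error is $O(\epsilon)$, caustics included. For compactly supported $C^s$ data it is $O(\epsilon^{s/(s+1)})$, uniformly for all $t\ge0$. Both rates are optimal. The proofs rest on an analogue of Pr\"ufer's phase method for the nonlocal Lax operator.
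\end{abstract}

\section{Introduction}
The Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\frac{\partial\ue}{\partial t}+2\ue\frac{\partial\ue}{\partial x}+\epsilon\mathcal H\left[\frac{\partial^2\ue}{\partial x^2}\right]=0,\qquad
\mathcal H[f](x):=\frac1\pi\,\pv\frac{f(y)}{y-x}\,dy,
\end{equation}
describes long internal waves in a deep stratified fluid \cite{Benjamin,Ono}. We consider its Cauchy problem on the line, with real data $\ue(x,0)=u_0(x)$ independent of $\epsilon>0$. When $\epsilon$ is small, the shock that would form for $\epsilon=0$ is replaced by oscillations with wavelength of order $\epsilon$. Only local averages of $\ue$ can then converge as $\epsilon\downarrow0$. This paper is about the accuracy of these averages.

\subsection{The weak limit and its history}
For $t>0$ define
\begin{equation}\label{uw}
\uw(x,t):=\frac1{2t}\int_\R\left[\mathbf 1_{\{y+2tu_0(y)>x\}}-\mathbf 1_{\{y>x\}}\right]dy,
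\end{equation}
and let $\uw(x,0):=u_0(x)$. If the equation $y+2tu_0(y)=x$ has finitely many roots $y_0<\dots<y_{2k}$, all simple, then $\uw=\sum_j(-1)^ju_0(y_j)$. This is the signed sum of the branches of the multivalued solution of Burgers' equation, also known as Brenier's transport-collapse \cite{Brenier}.

Miller and Xu \cite{MX} identified $\uw$ as the zero-dispersion limit of \eqref{BO}. In the spirit of Lax and Levermore \cite{LL}, they replaced a positive single-humped (``admissible'') $u_0$ by nearby reflectionless data, and proved that the resulting solutions converge to $\uw$ weakly in $L^2$, uniformly on bounded time intervals. Their proof shows by the method of moments that primitives converge locally uniformly, and it gives no rate. On the basis of computations for $u_0=2(1+x^2)^{-1}$, they suggested that the error in the primitive is proportional to $\epsilon$ \cite[\S6]{MX}.

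Gassot \cite{Gassot} obtained the same limit for bell-shaped periodic data. G\'erard then used his explicit solution formula \cite{G1} to prove weak convergence of the true solution $\ue$ for all $u_0\in L^2\cap L^\infty$ \cite{G2}. This has been extended to certain unbounded data \cite{Chen}, to bounded periodic data \cite{Maehlen}, and to the BO hierarchy \cite{GH}. These are qualitative results for bounded times.

Finer information is available for rational data. Blackstone, Gassot, G\'erard and Miller \cite{BGGM2} approximated $\ue$ by a modulated multiphase wave with pointwise error $O(\epsilon)$, on compact sets avoiding a discriminant locus that contains the caustics. Local profiles at the caustics were found in \cite{BMM}; see \cite{GGM} for a survey. We know of no earlier rate of convergence after breaking for general non-rational data, and of no earlier result that is uniform for all $t\ge 0$.

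\subsection{The rate of convergence}
We measure the error by the \emph{discrepancy}
\begin{equation}
\Delta_\epsilon(t):=\sup_{I}\left|\int_I\left[\ue(x,t)-\uw(x,t)\right]dx\right|,
\end{equation}
the supremum being over all bounded intervals. It is the oscillation over $\R$ of the error in the primitive. For a compactly supported $\varphi$ of bounded variation, $|\int\varphi\,(\ue-\uw)\,dx|\le\Delta_\epsilon(t)\operatorname{Var}\varphi$.

\begin{definition}
A real function $u_0\in H^\infty(\R):=\bigcap_kH^k(\R)$ has \emph{finite type} if, at each point where $u_0'<0$, some derivative $u_0^{(k)}$ with $k\ge2$ is nonzero.
\end{definition}

Real-analytic data in $H^\infty$ have finite type, and so do the admissible data of \cite{MX} that lie in $H^\infty$. There is no condition on the sign of $u_0$ or on its number of humps. Our main result is the following.

\begin{theorem}\label{T1}
Let $u_0$ have finite type and let $T>0$. There is a constant $C$ such that
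\[
\Delta_\epsilon(t)\le C\epsilon,\qquad 0\le t\le T,\quad 0<\epsilon\le1.
\]
\end{theorem}

This is the rate suggested in \cite{MX}, proved here for the true solution. It shows that the averages of $\ue$ and $\uw$ over any window of length $l$ differ by at most $C\epsilon/l$, even if the window meets a caustic or a breaking point. Thus the weak limit is valid on every scale longer than the wavelength.

The second result needs no smoothness and holds for all times. Let $\cR_N$ be the set of real rational functions that are $O(y^{-2})$ at infinity, have no real poles, and have at most $N$ poles in the upper half-plane $\C_+$, counted with multiplicity. Put $\cR:=\bigcup_N\cR_N$.

\begin{theorem}\label{T2}
There is an absolute constant $C_0$ with the following property. If $u_0$ is measurable and $r_-\le u_0\le r_+$ with $r_\pm\in\cR_N$, then for every $\epsilon>0$,
\[
\sup_{t\ge0}\Delta_\epsilon(t)\le C_0(N+1)\epsilon+\|r_+-r_-\|_{L^1}.
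\]
\end{theorem}

\begin{corollary}\label{C1}
Regard $f(\vartheta):=(1+y^2)u_0(y)$, where $y=\tan(\vartheta/2)$, as a function on the circle. If $f$ is Riemann integrable, then $\sup_{t\ge0}\Delta_\epsilon(t)\to0$ as $\epsilon\downarrow0$. Moreover, for $0<\epsilon\le1$,
\[
\sup_{t\ge0}\Delta_\epsilon(t)\le\begin{cases}C\epsilon^{s/(s+1)}&\text{if $f\in C^s$, $s>0$,}\\ C\epsilon^{1/2}&\text{if $f$ has bounded variation,}\end{cases}
\]
where $C$ depends only on $s$ and the corresponding norm of $f$.
\end{corollary}

This applies in particular to compactly supported $u_0$ of the stated regularity. Slower decay costs at most a logarithm. The next statement covers every admissible initial condition of \cite{MX}.

\begin{corollary}\label{C2}
Suppose that $u_0\in C^1(\R)$ vanishes at infinity and that $u_0'(y)=O(|y|^{-\nu-1})$ for some $\nu>1$. Then for all $0<\epsilon\le1$, $t\ge0$ and bounded intervals $I$,
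\[
\left|\int_I(\ue-\uw)\,dx\right|\le C\left[\epsilon^{1/2}+\epsilon\log(2+t+|I|)\right].
\]
\end{corollary}

The rates in Theorem~\ref{T1} and Corollary~\ref{C1} cannot be improved, and the finite type hypothesis cannot be dropped.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] For each nonzero real $u_0\in H^\infty(\R)$ there are $c,t_0>0$ such that $\Delta_\epsilon(t)\ge c\epsilon t$ for $0\le t\le t_0$ and $0<\epsilon\le1$.
\item[(ii)] For each $s>0$ there are $c>0$ and a family of data with common compact support, bounded in $C^s$, such that for every small $\epsilon$ some member satisfies $\Delta_\epsilon(\frac12)\ge c\epsilon^{s/(s+1)}$.
\item[(iii)] There is $u_0\in C_c^\infty(\R)$ with $\limsup_{\epsilon\downarrow0}\epsilon^{-1}\Delta_\epsilon(\frac12)=\infty$.
\end{enumerate}
\end{theorem}

\subsection{An elementary analogue}
Our method is modeled on Pr\"ufer's treatment of Sturm-Liouville problems \cite{Prufer}. If $\phi\not\equiv0$ is a real solution of $-h^2\phi''=b\phi$, then $h\phi'+i\phi$ never vanishes. Its winding counts eigenvalues, increases with $b$, and obeys a first-order equation from which the Bohr-Sommerfeld rule can be read off with a bounded error.

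For BO, the primitive of a multisoliton is the argument of a determinant, a fact on which \cite{MX} is built. We show that for all data in $\cR$ the primitive is also the winding of a nonvanishing solution of a first-order equation with rational forcing. This winding increases with the data, which gives a comparison principle. A pointwise positivity identity then allows us to count it with bounded error, without locating the stationary points or evaluating any oscillatory integral.

The reduction to a differential equation with rational forcing goes back to Miller and Wetzel \cite{MW} and to \cite{BGGM1}. The splitting of the symbol into a polynomial and a positive factor, used in \S\ref{s:smooth}, is suggested by \cite{BGGM2}. Other borrowed tools are credited where they appear.

We recall the explicit formula in \S\ref{s:background} and construct the phase in \S\ref{s:phase}. The upper bounds are proved in \S\ref{s:limit} and Theorem~\ref{T3} in \S\ref{s:optimal}. Open questions are collected in \S\ref{s:conclusion}.

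\section{Relevant Aspects of the Solution Formula}\label{s:background}
We write $\hat f(\xi)=\int f(y)e^{-i\xi y}dy$. Let $\mathbb H^\pm\subset L^2(\R)$ be the Hardy spaces of the two half-planes, and $\mathcal C_+$ the orthogonal projection onto $\mathbb H^+$. We also use
\[
|D|f(y):=-\mathcal H[f'](y)=\frac1\pi\,\pv\frac{f(y)-f(\zeta)}{(\zeta-y)^2}\,d\zeta,\qquad f^\sharp(z):=\overline{f(\bar z)},\qquad w(y):=\frac1{1+y^2}.
\]
When $t>0$ and $u_0$ are given, we always set
\begin{equation}\label{hv}
h:=2t\epsilon,\qquad v:=2tu_0 .
\end{equation}

\subsection{The explicit formula}
The Cauchy problem is globally well posed in $L^2$ and in each $H^k$, and the $L^2$ norm is conserved \cite{IK,MP}. We use G\'erard's formula in the following form \cite{G1}, \cite[\S2]{G2}. Let $u_0\in L^2\cap L^\infty$ and $z\in\C_+$. For each $f\in\mathbb H^+$ there is a unique $k\in\mathbb H^+$ such that
\begin{equation}\label{res}
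i\hat k'(\xi)-(h\xi+z)\hat k(\xi)+\widehat{vk}(\xi)=\hat f(\xi),\qquad\xi>0,
\end{equation}
and
\begin{equation}\label{explicit}
\mathcal C_+[\ue(\cdot,t)](z)=\frac{\hat k(0^+)}{2\pi i}\qquad\text{when }f=\mathcal C_+[u_0].
\end{equation}

\begin{lemma}\label{L:stab}
Let $\ue$ and $\tilde u_\epsilon$ have data $u_0,\tilde u_0\in L^2\cap L^\infty$ with $L^2$ norms at most $M$. For all $\delta>0$,
\[
\left|\int_I(\ue-\tilde u_\epsilon)\,dx\right|\le CM\delta^{1/2}+C|I|\left(\delta^{-1/2}\|u_0-\tilde u_0\|_{L^2}+tM\delta^{-3/2}\|u_0-\tilde u_0\|_{L^\infty}\right),
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $\Im z=\delta$. Multiplying \eqref{res} by $\overline{\hat k}$ and integrating the imaginary part gives $\|k\|_2\le\delta^{-1}\|f\|_2$ and $|\hat k(0^+)|\le C\delta^{-1/2}\|f\|_2$. The difference $k-\tilde k$ solves \eqref{res} with $f=\mathcal C_+[u_0-\tilde u_0-(v-\tilde v)\tilde k]$. So the expression in parentheses bounds the Poisson integral of $\ue-\tilde u_\epsilon$ at height $\delta$, up to a constant. By Plancherel's theorem, $\mathbf 1_I$ differs from its Poisson integral at that height by at most $C\delta^{1/2}$ in $L^2$.
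\end{proof}

\subsection{The primitive of the weak limit}
With $\Lambda(y):=(y-x_1)_+-(y-x_2)_+$, formula \eqref{uw} gives
\begin{equation}\label{uwint}
2t\int_{x_1}^{x_2}\uw\,dx=\int_\R\left[\Lambda(y+v(y))-\Lambda(y)\right]dy.
\end{equation}
Hence $\int_I\uw\,dx$ is $1$-Lipschitz in $u_0$ for the $L^1$ norm. The integrand in \eqref{uwint} is supported within distance $\|v\|_\infty$ of $[x_1,x_2]$. Together with well-posedness, this gives a fact we shall use repeatedly:
\begin{itemize}
\item[($*$)] For fixed $\epsilon$, $t$ and $I$, the integrals $\int_I\ue\,dx$ and $\int_I\uw\,dx$ are continuous along sequences of data that are bounded in $L^\infty$ and converge in $L^2$.
\end{itemize}
If $v\in L^1$, then \eqref{uwint} equals $W_0[v](x_1)-W_0[v](x_2)$, where
\begin{equation}
W_0[v](x):=\int_\R\left[(y-x+v(y))_+-(y-x)_+\right]dy .
\end{equation}
This quantity is nondecreasing and $1$-Lipschitz in $v\in L^1$. It tends to zero as $x\to+\infty$ if $v\in L^1\cap L^\infty$.

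\section{The Phase of the Solution}\label{s:phase}
In this section we construct the counterpart of $W_0$ for $h>0$.

\subsection{A linear problem in the upper half-plane}
Fix $h>0$, $v\in\cR_N$, and $x\in\C$ with $\Im x\le0$. Let $Q$ be a monic polynomial of degree $N$, with zeros in $\C_+$, such that $Qv$ has no poles in $\C_+$. We study
\begin{equation}\label{ode}
-ih\psi'=b\psi+g,\qquad b(z):=z-x+v(z),\qquad g=\frac PQ,\quad\deg P\le N,
\end{equation}
in which both $\psi$ and the polynomial $P$ are unknown. We call $(\psi,g)$ a \emph{bounded solution} if $\psi$ is holomorphic near $\overline{\C_+}$ and bounded on $\overline{\C_+}$. An equivalent form of the equation is
\begin{equation}\label{Z}
Z'=\frac ihbZ+q',\qquad q:=\frac gb,\quad Z:=\psi+q.
\end{equation}

Choose $L_0$ so that $x$, the poles of $v$, and the zeros of $b$ and $Q$ lie in $|z|<L_0/2$. Outside this disk define
\[
\Theta(z):=\frac{(z-x)^2}{2h}-\frac1h\int_z^\infty v(\zeta)\,d\zeta,
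\]
so that $h\Theta'=b$ and $|e^{i\Theta(z)}|$ is comparable to $e^{-\Re(z-x)\Im(z-x)/h}$. Put
\[
\delta_1(z):=\max(-\Re z,\Im z),\qquad\delta_2(z):=\Re z,\qquad\Sigma_j:=\{z\in\overline{\C_+}:\delta_j(z)\ge L_0\}.
\]
The sets $\Sigma_1,\Sigma_2$ cover $\overline{\C_+}$ apart from a bounded set. For $z\in\Sigma_j$ let
\[
\psi_j(z):=-q(z)+\int_{\gamma_j}e^{i\Theta(z)-i\Theta(\zeta)}q'(\zeta)\,d\zeta,
\]
where $\gamma_1$ is the horizontal ray reaching $z$ from the left and $\gamma_2$ is the vertical ray reaching $z$ from below.

\begin{lemma}\label{L:asym}
A solution $\psi$ of \eqref{ode} that is holomorphic near $\overline{\C_+}$ is bounded if and only if $\psi(iL_0)=\psi_1(iL_0)$. In that case there is a constant $S$ such that
\begin{equation}\label{asym}
\psi=-q+O(\delta_1^{-3})\quad\text{on }\Sigma_1,\qquad \psi=Se^{i\Theta}-q+O(\delta_2^{-3})\quad\text{on }\Sigma_2.
\end{equation}
\end{lemma}
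\begin{proof}
On $\gamma_j$ the exponential is bounded and $|\zeta|\ge\delta_j(z)$. Since $q=O(z^{-1})$, the function $\psi_j$ is well defined, and it solves \eqref{ode}. One integration by parts shows that $\psi_j+q=O(\delta_j^{-3})$. On $\Sigma_j$, the difference $\psi-\psi_j$ is a multiple of $e^{i\Theta}$, which is unbounded on $\Sigma_1$ and bounded on $\Sigma_2$.
\end{proof}

\subsection{A positivity identity}
The next identity is the basis of all our estimates. It combines \eqref{ode} with the pointwise formula for $|D|$ underlying the inequality of C\'ordoba and C\'ordoba \cite{CC}. The computation of $|D||\psi|^2$ is akin to the one behind the transformation of Bock and Kruskal \cite{BK}.

\begin{lemma}\label{L:key}
Let $x$ be real and $(\psi,g)$ a bounded solution. Then on the real line,
\begin{equation}\label{key}
b|\psi|^2+2\Re(g\bar\psi)=b|\psi|^2-h|D||\psi|^2=\frac h2\Gamma,\qquad\Gamma(y):=\frac1\pi\int_\R\frac{|\psi(\zeta)-\psi(y)|^2}{(\zeta-y)^2}\,d\zeta.
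\end{equation}
\end{lemma}
\begin{proof}
The function $G:=g^\sharp\psi$ is holomorphic and bounded in $\overline{\C_+}$, and tends to zero as $\Im z\to\infty$. Closing the contour in $\C_+$ gives $\mathcal H[G]=iG$, with symmetric limits at infinity. Thus $\mathcal H[\Im G]=\Re G$. By \eqref{ode}, $h(|\psi|^2)'=2\Im G$, and therefore
\[
h|D||\psi|^2=-2\Re(g\bar\psi).
\]
Since $\psi$ is bounded in $\overline{\C_+}$, closing the contour also gives $|D|\psi=-i\psi'$. Hence $h\Re(\bar\psi|D|\psi)=b|\psi|^2+\Re(g\bar\psi)$. Insert these two relations into the algebraic identity $\Gamma=2\Re(\bar\psi|D|\psi)-|D||\psi|^2$.
\end{proof}

\begin{lemma}\label{L:exist}
For real $x$, and for nearby $x$ with $\Im x\le0$, there is a unique bounded solution with $g(\infty)=1$. For fixed $Q$, the quantities $\psi(z)$, $g$ and $S$ depend continuously on $(x,v)$, and \eqref{asym} is locally uniform in these parameters. If $x$ is real, $\psi$ has no real zeros.
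\end{lemma}
\begin{proof}
Let $x$ be real, and suppose that $(\psi,g)$ is a bounded solution with $g(\infty)=0$. As $y\to-\infty$ we have $\psi=O(y^{-2})$, so the left side of \eqref{key} is $O(|y|^{-3})$. But Fatou's lemma gives $\liminf y^2\Gamma(y)\ge\pi^{-1}\int|\psi|^2$. Hence $\psi=0$ and $g=0$.

For existence we count indices, as in \cite{Malgrange}. Let $\mathcal D$ be a disk with closure in $\C_+$ that contains $iL_0$ and the zeros of $Q$. Let $A^k$ be the space of functions holomorphic in $\mathcal D$ and $C^k$ on its closure. Differentiation $A^1\to A^0$ has index $1$, multiplication by $Q$ on $A^0$ has index $-N$, and the inclusion $A^1\subset A^0$ is compact. So the map
\[
(\psi,P)\mapsto\big(Q(-ih\psi'-b\psi)-P,\ \psi(iL_0)-\psi_1(iL_0),\ g(\infty)\big)
\]
from $A^1\times\C^{N+1}$ to $A^0\times\C^2$ has index $(1-N)+(N+1)-2=0$. Solutions in $\mathcal D$ continue to a neighborhood of $\overline{\C_+}$, because \eqref{ode} has no other singular points there. By Lemma~\ref{L:asym} and the first paragraph, the map is injective and hence invertible. It depends continuously on $(x,v)$, which gives the assertions about nearby parameters.

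Finally, if $\psi(y)=0$ for a real $y$, then $\Gamma(y)=0$ by \eqref{key}. This forces $\psi\equiv0$, contradicting $g(\infty)=1$.
\end{proof}

From now on $(\psi,g)$ is this normalized solution. By uniqueness it does not depend on the choice of $N$ and $Q$.

\subsection{Formula for the primitive}
Let $x$ be real. Since $\psi(y)\sim|y|^{-1}$ as $y\to-\infty$, there is a continuous branch of $\arg\psi$ on $\R$ that vanishes at $-\infty$. We define the \emph{phase}
\begin{equation}
W_h[v](x):=\lim_{y\to+\infty}\left[h\arg\psi(y)-\tfrac12(y-x)^2\right].
\end{equation}

\begin{prop}\label{P:phase}
The limit exists and has the following properties.
\begin{enumerate}
\item[(i)] If $v_\tau=(1-\tau)v_0+\tau v_1$ with $v_0,v_1\in\cR$, then
\begin{equation}\label{var}
\frac{d}{d\tau}W_h[v_\tau](x)=\frac h{2\pi}\int_\R(v_1-v_0)|\psi_\tau|^2\,dy,
\end{equation}
where $\psi_\tau$ corresponds to $v_\tau$. In particular, $v_0\le v_1$ implies $W_h[v_0]\le W_h[v_1]$.
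\item[(ii)] If $u_0\in\cR$, and $h,v$ are given by \eqref{hv}, then $\partial_xW_h[v](x)=-2t\ue(x,t)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(\psi,g,S)$ and $(\tilde\psi,\tilde g,\tilde S)$ correspond to $v,\tilde v\in\cR$, with the same real $x$. Then
\[
-ih\big(\psi\overline{\tilde\psi}\big)'=(v-\tilde v)\psi\overline{\tilde\psi}+g\overline{\tilde\psi}-\psi\overline{\tilde g}.
\]
Deform $[-L,L]$ into the other three sides of the rectangle of height $L$ above it. On these sides \eqref{asym} gives $\psi\tilde g^\sharp=-z^{-1}+O(L^{-2})$, apart from a term $O(e^{-(L-x)\Im z/h})$ on the right side. Hence $\int_{-L}^L\psi\overline{\tilde g}\,dy\to i\pi$, and likewise $\int_{-L}^Lg\overline{\tilde\psi}\,dy\to-i\pi$. It follows that
\[
hS\overline{\tilde S}=2\pi+i\int_\R(v-\tilde v)\psi\overline{\tilde\psi}\,dy.
\]
Taking $\tilde v=v$ shows that $|S|^2=2\pi/h$. So $W_h$ exists, $S=|S|e^{iW_h/h}$, and $W_h$ is continuous in the parameters by Lemma~\ref{L:exist}. The last display now reads
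\begin{equation}\label{two}
e^{i(W_h[v]-W_h[\tilde v])/h}=1+\frac i{2\pi}\int_\R(v-\tilde v)\psi\overline{\tilde\psi}\,dy,
\end{equation}
and (i) follows by dominated convergence.

By translation invariance, $W_h[v](x+a)=W_h[v(\cdot+a)](x)$. So \eqref{two} also gives
\[
\partial_xW_h=\frac h{2\pi}\int v'|\psi|^2dy=-\frac1\pi\Im\int v\psi\bar g\,dy.
\]
The function $v\psi+g-1=-ih\psi'-(z-x)\psi-1$ is holomorphic and $O(z^{-1})$ in $\overline{\C_+}$. It is therefore orthogonal to $g-1\in\mathbb H^-$, which shows that $\int v\psi(\bar g-1)\,dy$ is real. Thus
\begin{equation}\label{Wx}
\partial_xW_h=-\frac1\pi\Im\int_\R v\psi\,dy.
\end{equation}

Now let $z=x+i\delta$ with $\delta>0$ small, and let $\phi$ be the solution of Lemma~\ref{L:exist} with parameter $\bar z$. For this parameter $e^{i\Theta(y)}$ decays exponentially as $y\to+\infty$. So $\phi\in\mathbb H^+$ and $y\phi+1\in L^2$, which implies $\hat\phi(0^+)=2\pi i$. Taking the Fourier transform of \eqref{ode} and using $g-1\in\mathbb H^-$ gives
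\[
i\hat\phi'-(h\xi+\bar z)\hat\phi+\widehat{v\phi}=0,\qquad\xi>0.
\]
Let $k$ solve \eqref{res} with $f=\mathcal C_+[v]$. Then
\[
i\big(\hat k\overline{\hat\phi}\big)'=\hat v\,\overline{\hat\phi}-\widehat{vk}\,\overline{\hat\phi}+\hat k\,\overline{\widehat{v\phi}}.
\]
Integrate over $\xi>0$. The last two terms cancel because $v$ is real, and we find $\hat k(0^+)=-\int v\bar\phi\,dy$. By \eqref{explicit},
\[
2t\,\mathcal C_+[\ue](z)=-\frac1{2\pi i}\int_\R v\bar\phi\,dy.
\]
Letting $\delta\downarrow0$ and taking twice the real part gives $2t\ue(x,t)=\pi^{-1}\Im\int v\psi\,dy$. With \eqref{Wx}, this proves (ii).
\end{proof}

\begin{remark}
For $v=2hw$ one finds $g=1+ih[(x-\frac h2-i)(z-i)]^{-1}$, and $S$ is a constant multiple of $(x-\frac h2+i)/(x-\frac h2-i)$. Part (ii) then returns the soliton $\ue=2\epsilon\,w(x-\epsilon t)$.
\end{remark}

\section{The Phase in the Zero-Dispersion Limit}\label{s:limit}
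\subsection{Basic strategy. Outline of proof}
For $v\in\cR$ and real $x$, set
\begin{equation}\label{E}
E(x):=\frac{W_h[v](x)-W_0[v](x)}h=\int_{-\infty}^{\infty}\left[(\arg\psi)'-\frac{b_+}h\right]dy.
\end{equation}
The second equality follows from the definitions, the integral being improper. By Proposition~\ref{P:phase}, for $u_0\in\cR$,
\begin{equation}\label{red}
\int_{x_1}^{x_2}(\ue-\uw)\,dx=\epsilon\,[E(x_1)-E(x_2)].
\end{equation}
We must therefore show that $\psi$ winds at the rate $b/h$ where $b>0$ and does not wind where $b<0$, up to a bounded total error. We prove two such estimates.

\begin{prop}\label{P:rat}
There is an absolute constant $C$ such that $|E(x)|\le C(N+1)$ for all $v\in\cR_N$, $x\in\R$ and $h>0$.
\end{prop}

\begin{prop}\label{P:smooth}
Let $v\in\cR$, $x\in\R$, $K\ge1$ and $0<h\le K$. Suppose that on $\R$,
\begin{equation}\label{fact}
b=\kappa r,\qquad r(y)=\frac{R(y)}{(1+y^2)^J},\qquad\kappa>0,\qquad\|\log\kappa\|_{W^{4,3/2}(\R)}\le K,
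\end{equation}
where $R$ is a real monic polynomial of degree $2J+1$ with all zeros in $|z|\le K$. Then $|E(x)|\le C$, where $C$ depends only on $J$ and $K$.
\end{prop}

The second bound is independent of the degree of $v$, so it passes to smooth data. It also allows the zeros of $R$ to coalesce, which is why it holds across caustics. The first bound passes to rough data by monotonicity.

Both proofs start from the following consequences of \eqref{key}. Where $b<0$ we have $\Re(g/\psi)>0$. Where $b>0$ we have
\begin{equation}\label{Zq}
|Z|^2-|q|^2=\frac{h\Gamma}{2b}>0,
\end{equation}
so $\psi/Z=1-q/Z$ has positive real part. By \eqref{Z}, for every compact interval $I$ on which $b>0$,
\begin{equation}\label{well}
\left|\int_I\left[(\arg\psi)'-\frac bh\right]dy\right|\le\pi+\left|\Im\int_I\frac{q'}Z\,dy\right|.
\end{equation}

\subsection{Rational symbols. Proof of Proposition~\ref{P:rat}}
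The integral of $|q'/q|$ can be arbitrarily large, so the trivial bound in \eqref{well} is useless. The next lemma exploits the constraint $|Z|>|q|$.

\begin{lemma}\label{L:roll}
On an interval $I$, let $q$ be smooth and nonvanishing, and write $\ell:=q'/q=\alpha+i\beta$. Suppose that $\alpha\ne0$ and that $\eta:=(1-|\alpha|/|\ell|)^{1/2}$ is $C^1$ and monotone. If $Z'=i\theta'Z+q'$ with $\theta$ real, and $|Z|>|q|$, then
\[
\int_I\left|\Im\frac{q'}Z\right|dy\le5+2\int_I|\beta|\,dy.
\]
\end{lemma}
\begin{proof}
After reflecting $y$ if necessary, we may assume $\alpha>0$. Put $\varrho:=|q/Z|\in(0,1)$, write $q'/Z=\varrho|\ell|e^{i\Phi}$, and let $a:=(1-\varrho+\eta^2)^{1/2}$. Since $(\log|Z|)'=\Re(q'/Z)$, we have $\varrho'=\varrho|\ell|(1-\eta^2-\varrho\cos\Phi)$. Using $1-\cos\Phi\ge\frac12\sin^2\Phi$ and $a^2\ge1-\varrho$, we get
\[
\varrho'+2\eta^2\varrho|\ell|=\varrho|\ell|\left[a^2+\varrho(1-\cos\Phi)\right]\ge\varrho|\ell|\,\frac{a^2+\sin^2\Phi}2\ge a\left|\Im\frac{q'}Z\right|.
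\]
Now $\varrho'=-2aa'+2\eta\eta'$ and $\eta\le a$. Also $\eta^2|\ell|^2=|\ell|(|\ell|-\alpha)\le\beta^2$. Dividing by $a$ therefore gives
\[
\left|\Im\frac{q'}Z\right|\le-2a'+2|\eta'|+2|\beta|.
\]
Integrate, noting that $0<a\le\sqrt2$ and $0\le\eta\le1$.
\end{proof}

The set $\{b\neq0\}$ has at most $2N+2$ components. On those where $b<0$, the increments of $\arg\psi$ and $\arg g$ differ by at most $\pi$. The function $g$ has at most $2N$ zeros and poles, and each contributes at most $\pi$ to $\int_\R|\Im(g'/g)|\,dy$. So these components contribute $O(N+1)$ to \eqref{E}.

The function $q=g/b$ has at most $4N+1$ zeros and poles. Hence $\alpha$ and $\beta$ are real rational functions of degree $O(N+1)$, and $\int_\R|\beta|\,dy\le\pi(4N+1)$. Moreover $\alpha\not\equiv0$, because $\ell\sim-1/y$ at infinity. Remove from $\{b>0\}$ the real zeros of $q$ and $\alpha$ and, unless $\beta/\alpha$ is constant, the critical points of $(\beta/\alpha)^2$. What remains is a union of $O(N+1)$ intervals, to each of which Lemma~\ref{L:roll} applies. Summing and using \eqref{well} completes the proof. \qed

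\subsection{Factorized symbols. Proof of Proposition~\ref{P:smooth}}\label{s:smooth}
Here $C$ denotes constants depending only on $J$ and $K$. We first show that $g$ is close to a function whose winding is controlled by $J$ and $K$.

The function $\kappa$ is rational and positive, with $\kappa(\infty)=1$. Write $\kappa=mm^\sharp$, where $m$ is rational, has no zeros or poles in $\overline{\C_+}$, and $m(\infty)=1$. Then $\log m=\mathcal C_+[\log\kappa]$, so $\|\log m\|_{W^{4,3/2}}\le C$ by the theorem of M.~Riesz. In particular $\log m$ and its first three derivatives are bounded by $C$. Put $n:=1/m^\sharp$.

\begin{lemma}\label{L:split}
We have $g=g_0+g_1$, where $g_0=p/n$ and $p=P_0(z)/(z-i)^J$ for a monic polynomial $P_0$ of degree $J$. On the real line,
\begin{equation}\label{g1}
|g_1|\le Ch\Gamma^{1/2},\qquad|g_1'|\le Ch\sigma\Gamma^{1/2},
\end{equation}
for a function $\sigma\ge|(\log m)'|+|(\log m)''|$ with $\|\sigma\|_{L^{3/2}}+\|\sigma\|_{L^\infty}\le C$.
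\end{lemma}
\begin{proof}
Let $e$ be the sum of the principal parts of $-in\psi'$ at the poles of $n$, all of which lie in $\C_+$. The function $p:=ng-he$ is rational, has no poles outside $\C_+$, and equals $1$ at infinity. By \eqref{ode},
\[
p=h(-in\psi'-e)-mr\psi\qquad\text{in }\C_+.
\]
So its only possible pole is at $i$, of order at most $J$. Thus $p$ has the stated form, and $g_1=he/n$.

Write $n[\zeta,y]:=(n(\zeta)-n(y))/(\zeta-y)$. For real $y$, Cauchy's formula gives $e(y)=\frac1{2\pi}\oint n[\zeta,y]\psi'(\zeta)\,d\zeta$, where the contour surrounds the poles of $n$. We integrate by parts and deform the contour to $\R$, which is possible because $\psi$ is bounded and $\partial_\zeta n[\zeta,y]=O(\zeta^{-2})$. For any constant $c$,
\[
e^{(j)}(y)=-\frac1{2\pi}\int_\R\partial_y^j\partial_\zeta n[\zeta,y]\,(\psi(\zeta)-c)\,d\zeta,\qquad j=0,1.
\]
Take $c=\psi(y)$. The Cauchy-Schwarz inequality gives $|e^{(j)}|\le\sigma_j\Gamma^{1/2}$, where $\sigma_j(y)$ is the $L^2(d\zeta)$ norm of $(\zeta-y)\partial_y^j\partial_\zeta n[\zeta,y]$.

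For $j=0$ this function is $n'(\zeta)-\int_0^1n'(y+s(\zeta-y))\,ds$. So $\sigma_0\le3\|n'\|_{L^2}\le C$ by Minkowski's inequality. For $j=1$ and $\zeta=y+\tau$, it is
\[
k(y,\tau)=\tau\int_0^1s(1-s)n'''(y+s\tau)\,ds=\frac1\tau\left[n'(y+\tau)+n'(y)-2\int_0^1n'(y+s\tau)\,ds\right].
\]
Using the first form for $|\tau|\le1$ and the second for $|\tau|\ge1$, we find
\[
\|k(\cdot,\tau)\|_{L^\infty}+\|k(\cdot,\tau)\|_{L^{3/2}}+\|\partial_\tau k(\cdot,\tau)\|_{L^{3/2}}\le\frac C{1+|\tau|}.
\]
Hence $\sigma_1\le C$. The embedding $W^{1,3/2}\subset L^2$ in the variable $\tau$ and Fubini's theorem give $\|\sigma_1\|_{L^{3/2}}\le C$. Take $\sigma:=\sigma_1+|(\log m)'|+|(\log m)''|$.
\end{proof}

Next we divide up the real line. Since $|b|\ge|y|/C$ for $|y|\ge2K$, and $h\le K$,
\begin{equation}\label{level}
\big|\{|b|\le\lambda\}\big|\le C(1+\lambda),\qquad\big\|\min\big(1,|h/b|^{1/2}\big)\big\|_{L^3}\le C.
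\end{equation}
Let $\mathcal X$ consist of $0$ and the real parts of the zeros of $P_0$ and $R$, and let $d(y):=\operatorname{dist}(y,\mathcal X)$. Then
\begin{equation}\label{logder}
|(\log p)^{(j)}|+|(\log r)^{(j)}|\le Cd^{-j},\qquad j=1,2.
\end{equation}
Apart from finitely many points, $\R$ is the union of at most $6J+4$ intervals on each of which $y=a+d$ or $y=a-d$, with $a\in\mathcal X$ fixed. On such an interval $b$ has constant sign, and
\[
\tfrac13(d+|a-z|)\le|y-z|\le d+|a-z|\qquad\text{whenever }\Re z\in\mathcal X.
\]
If $z_1,\dots,z_{2J+1}$ are the zeros of $R$, it follows that $B(d)/C\le|b|\le CB(d)$, where
\[
B(d):=\frac{\prod_k(d+|a-z_k|)}{(d+(K+1)|a-i|)^{2J}}.
\]
The function $B$ is increasing, because $|a-z_k|\le(K+1)|a-i|$. Define $d_*$ by $d_*B(d_*)=h$.

We split each interval on which $b>0$ into the part $d<d_*$ and the part $d>d_*$. The first part satisfies $\int b/h\,dy\le C$. Its length is also at most $C$: if the length exceeds $1$, then $b\le Ch/d_*\le C$ there, and \eqref{level} applies. In particular $d_*\le C$ whenever the second part is nonempty. It remains to bound the integral in \eqref{E} over an arbitrary compact subinterval $I$ of each piece.

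\medskip\noindent\emph{Case 1: $b<0$, or $b>0$ and $d<d_*$.}
Here $\int_Ib_+/h\,dy\le C$, so we must bound the increment of $\arg\psi$. That of $\arg g_0$ is at most $C$, so it suffices to bound the increment of $\phi:=\arg(g_0/\psi)$.

By \eqref{g1}, $2|g_1\psi|\le\frac h4\Gamma+C_1h|\psi|^2$ with $C_1\le C$. On the set $\mathcal N:=\{y\in I:\cos\phi\le0\}$, the identity \eqref{key} therefore gives
\[
0\le\frac{\Gamma}{4|\psi|^2}\le\frac bh+C_1.
\]
In particular $b\ge-C_1h$ on $\mathcal N$, so $|\mathcal N|\le C$ for either sign of $b$. From \eqref{ode} and \eqref{key},
\[
(\arg\psi)'=\frac b{2h}+\frac\Gamma{4|\psi|^2}.
\]
Thus $|\phi'|\le|\Im(p'/p)|+C(1+b_+/h)$ on $\mathcal N$, and $\int_{\mathcal N}|\phi'|\,dy\le C$. Since the cosine is nonpositive on half of each period, the increment of $\phi$ over $I$ is at most $\pi+2\int_{\mathcal N}|\phi'|\,dy\le C$ in absolute value.

\medskip\noindent\emph{Case 2: $b>0$ and $d>d_*$.}
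Now $h/b\le Cd_*\le C$. Write $q=q_0+q_1$, with $q_0=g_0/b=p/(mr)$ and $q_1=g_1/b$. By \eqref{Zq}, $\Gamma\le2(b/h)|Z|^2$. Also $|b'/b|\le C(d^{-1}+\sigma)$. So \eqref{g1} gives
\[
|q_1|\le C(h/b)^{1/2}|Z|,\qquad|q_1'|\le C(h/b)^{1/2}(d^{-1}+\sigma)|Z|.
\]
The factor $(h/b)^{1/2}(d^{-1}+\sigma)$ has bounded integral. Indeed, the part $d^{-1}\mathbf 1_{\{d<1\}}$ occurs only if $d_*<1$, and contributes at most $Cd_*^{1/2}\log(1/d_*)\le C$. The rest of $d^{-1}+\sigma$ is bounded in $L^{3/2}$, so \eqref{level} and H\"older's inequality apply. Hence $\int_I|q_1'/Z|\,dy\le C$.

Since $|q_0|\le|q|+|q_1|\le C|Z|$, \eqref{logder} gives
\[
|q_0'|+|q'|\le C(d^{-1}+\sigma)|Z|,\qquad|q_0''|\le C(d^{-2}+\sigma)|Z|.
\]
By \eqref{Z}, $Z^{-1}=(ih/b)\left[(Z^{-1})'+q'Z^{-2}\right]$. Integration by parts then yields
\[
\int_I\frac{q_0'}Z\,dy=\left[\frac{ihq_0'}{bZ}\right]_{\partial I}-ih\int_I\left(\frac{q_0'}b\right)'\frac{dy}Z+ih\int_I\frac{q_0'q'}{bZ^2}\,dy.
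\]
The modulus of the right side is at most
\[
C\sup_I\frac hb\,(d^{-1}+\sigma)+C\int_I\frac hb\,(d^{-2}+\sigma)\,dy\le C,
\]
where we used $h/b\le Cd_*$ and, for the integral containing $\sigma$, H\"older's inequality again. By \eqref{well}, this completes the proof. \qed

\subsection{Smooth data. Proof of Theorem~\ref{T1}}
We first show that for $x\in\R$ and $0\le t\le T$, the function $b(y)=y-x+2tu_0(y)$ has the form \eqref{fact}, possibly after a translation of $y$, with $J$ and $K$ bounded in terms of $u_0$ and $T$.

Suppose that $|x|\ge X$, with $X$ large. Let $y_0$ be a zero of $b$, so that $|y_0-x|\le\|v\|_\infty$. Then $b=(y-y_0)\kappa$ with
\[
\kappa=1+\frac{v(y)-v(y_0)}{y-y_0}.
\]
Since $v$ is bounded and $v'$ vanishes at infinity, $|\kappa-1|\le\frac12$ if $X$ is large enough. Moreover $\kappa-1$ and its first four derivatives are $O((1+|y-y_0|)^{-1})$. Translating $y_0$ to the origin gives \eqref{fact} with $J=0$.

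Now fix $(x_0,t_0)\in[-X,X]\times[0,T]$. At a multiple zero of $b$ we have $t_0>0$ and $u_0'=-1/(2t_0)<0$, so this zero has finite order by hypothesis. Hence $b$ has finitely many real zeros. Their orders add up to an odd number $2J+1$, since $b\sim y$ at infinity.

We apply the Malgrange preparation theorem \cite[Theorem 7.5.5]{Hormander} at each zero $y_k$, of order $n_k$. It states that near $(y_k,x_0,t_0)$ the function $b$ is the product of a smooth nonvanishing function and a real monic polynomial $R_k$ in $y$ of degree $n_k$. The coefficients of $R_k$ are smooth in $(x,t)$, and $R_k=(y-y_k)^{n_k}$ at $(x_0,t_0)$. Let $R:=\prod_kR_k$. For $(x,t)$ near $(x_0,t_0)$, the function $\kappa:=(1+y^2)^Jb/R$ is positive and jointly smooth. Also $\kappa-1$ and its $y$-derivatives are $O(|y|^{-1})$ at infinity. So \eqref{fact} holds uniformly near $(x_0,t_0)$, and compactness proves the claim.

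Finally fix $0<t\le T$, $0<\epsilon\le1$ and $x_1<x_2$, so that $h\le2T$. Real linear combinations of Poisson kernels belong to $\cR$ and are dense in the real space $H^k$. A dense subspace remains dense under finitely many continuous linear constraints. So, for $k$ as large as we please, there are $v_j\in\cR$ with $v_j\to v$ in $H^k$, such that $v_j-v$ vanishes at the real zeros of the two polynomials $R$ belonging to $x_1$ and $x_2$, to at least the same order.

For either point, replacing $v$ by $v_j$ leaves $R$ unchanged and adds $(v_j-v)/r$ to $\kappa$. This term tends to zero in $W^{4,3/2}$, by Taylor's formula near the real zeros and because $1/r=O(|y|^{-1})$ at infinity. The quantity $E$ is invariant under simultaneous translation of $x$ and $v$. So Proposition~\ref{P:smooth} bounds $E(x_1)$ and $E(x_2)$ for all large $j$, by a constant depending only on $u_0$ and $T$. The theorem follows from \eqref{red} and ($*$). \qed

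\subsection{Rough data. Proof of Theorem~\ref{T2} and its corollaries}
Let $v\in\cR$ have any degree, and suppose $v_-\le v\le v_+$ with $v_\pm\in\cR_N$. Propositions~\ref{P:phase}(i) and~\ref{P:rat} give
\begin{equation}\label{sand}
W_0[v_-]-C(N+1)h\le W_h[v]\le W_0[v_+]+C(N+1)h.
\end{equation}
Hence, for every $x$,
\[
-\|v-v_-\|_{L^1}-C(N+1)h\le hE(x)\le\|v_+-v\|_{L^1}+C(N+1)h.
\]
The oscillation of $hE$ is thus at most $\|v_+-v_-\|_{L^1}+2C(N+1)h$. Taking $v_\pm=2tr_\pm$ and dividing by $2t$ proves Theorem~\ref{T2} for $u_0\in\cR$.

For general $u_0$, let $f=u_0/w$ as in Corollary~\ref{C1}. A real trigonometric polynomial of degree $n$ in $\vartheta$, multiplied by $w$, belongs to $\cR_{n+1}$. Let $u_j\in\cR$ be $w$ times the $j$th Fej\'er mean of $f$. The Fej\'er kernel is positive and $r_\pm/w$ are continuous on the circle, so
\[
r_--\delta_jw\le u_j\le r_++\delta_jw,\qquad\delta_j\to0.
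\]
These bounds belong to $\cR_{N+1}$, and $u_j\to u_0$ boundedly and in $L^2$. The theorem follows from ($*$). \qed

\begin{proof}[Proof of Corollary~\ref{C1}]
Trigonometric polynomials $T_-\le f\le T_+$ of degree $n$ give $r_\pm=wT_\pm\in\cR_{n+1}$, with $\|r_+-r_-\|_{L^1}=\frac12\int(T_+-T_-)\,d\vartheta$. This integral can be made arbitrarily small if $f$ is Riemann integrable. If $f\in C^s$, Jackson's theorem \cite[Chapter III]{Zygmund} gives $T_\pm$ with $T_+-T_-\le Cn^{-s}$. If $f$ has bounded variation, there are $T_\pm$ with $\int(T_+-T_-)\,d\vartheta\le Cn^{-1}\operatorname{Var}f$ \cite{Vaaler}. Take $n=\lceil\epsilon^{-1/(s+1)}\rceil$ or $n=\lceil\epsilon^{-1/2}\rceil$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $\tilde u_0:=u_0\mathbf 1_{\{|y|<2^M\}}$. We can choose an integer $M\le C\log((2+t+|I|)/\epsilon)$ so that the $L^1$ and $L^\infty$ norms of $u_0-\tilde u_0$ are at most $\epsilon^2(1+t)^{-1}(1+|I|)^{-1}$. By \eqref{uwint} and Lemma~\ref{L:stab} with $\delta=\epsilon$, replacing $u_0$ by $\tilde u_0$ costs $O(\epsilon^{1/2})$.

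Split $\tilde u_0$ into its restrictions to $|y|<1$ and to $2^{j-1}\le|y|<2^j$, $1\le j\le M$. The $j$th piece has variation $O(2^{-\nu j})$. Rescaling it to $[-1,1]$ and arguing as in the previous proof, we obtain a minorant and a majorant in $\cR_{n_j+1}$ at $L^1$ distance $O(2^{(1-\nu)j}/n_j)$. Take $n_j=\lceil\epsilon^{-1/2}2^{(1-\nu)j/2}\rceil$ and sum over $j$. This gives $r_-\le\tilde u_0\le r_+$ with $N\le C(\epsilon^{-1/2}+M)$ and $\|r_+-r_-\|_{L^1}\le C\epsilon^{1/2}$. Apply Theorem~\ref{T2}, noting that $\epsilon\log(1/\epsilon)\le C\epsilon^{1/2}$.
\end{proof}

\section{Optimality of the Rates}\label{s:optimal}
In this section we prove Theorem~\ref{T3}.

\subsection{The linear rate}
For small $t$, $\uw$ is the classical $H^\infty$ solution of Burgers' equation. The function $\omega:=(\ue-\uw)/\epsilon$ vanishes at $t=0$ and satisfies
\[
\omega_t+\left(2\uw\omega+\epsilon\omega^2\right)_x=\epsilon|D|\omega_x+|D|\partial_x\uw .
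\]
The $L^2$ energy estimate gives $\|\omega\|_{L^2}\le Ct$, uniformly in $\epsilon$. Since $u_0\neq0$, there is a real $\varphi\in C_c^\infty$ with $\int\varphi\,|D|u_0'\,dx=1$. Testing the equation against $\varphi$ gives $\int\varphi\omega\,dx=t+O(t^2)$, uniformly for $\epsilon\le1$. As $\epsilon|\int\varphi\omega\,dx|\le\Delta_\epsilon(t)\|\varphi'\|_{L^1}$, this proves (i).

\subsection{Focusing of small oscillations}
Now take $t=\frac12$, so that $v=u_0$ and $h=\epsilon$. We let a whole interval of characteristics meet at $x=0$ and add a small ripple to the data. The ripple changes the weak limit at first order, but dispersion keeps the solution from following it.

\begin{lemma}\label{L:ripple}
Let $v\in C_c^\infty(\R)$ satisfy $v(y)=-y$ on an open interval $I$, and let $s>0$. There is $c>0$ such that, for each small $\epsilon$, some $\phi\in C_c^\infty(I)$ makes the initial condition $v+\phi$ satisfy $\Delta_\epsilon(\frac12)\ge c\epsilon^{s/(s+1)}$. These functions $\phi$ are bounded in $C^s$, and tend to zero in $C^{s'}$ for $s'<s$ as $\epsilon\downarrow0$.
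\end{lemma}
\begin{proof}
Fix a nonzero $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$. Given a large constant $M$, define $\lambda$ and $a$ by $h\lambda=Ma$ and $a=\lambda^{-s}$. Thus $a=(\epsilon/M)^{s/(s+1)}$. Put
\[
\phi:=a\chi\cos\lambda y,\qquad\Psi:=\frac a\lambda\,\chi\,(1+\cos\lambda y)\ge0.
\]
The statements about the norms of $\phi$ are clear. Since $y+v(y)=0$ on $I$, for small $\epsilon$ we have
\begin{equation}\label{gain}
W_0[v+\phi](0)-W_0[v](0)=\int\phi_+\,dy\ge c_0a,
\end{equation}
where $c_0>0$ depends only on $\chi$.

The difference between $|D|(\chi e^{i\lambda y})$ and $-i(\chi e^{i\lambda y})'$ is $-\pi^{-1}\int_{-\infty}^0\xi\hat\chi(\xi-\lambda)e^{i\xi y}d\xi$. Two integrations by parts show that this is $O(w)$, uniformly for $\lambda\ge1$. Also $|D|\chi=O(w)$. Hence
\begin{equation}\label{Psi}
\big||D|\Psi-\phi\big|\le C\frac a\lambda\,w .
\end{equation}

By the Weierstrass theorem on the circle, choose $v_j,\phi_j\in\cR$ with $|v_j-v|+|\phi_j-\phi|\le\delta_jw$ and $\delta_j\to0$. For $0<\mu\le a$, consider the path $v_j+\tau\phi_j+(1-\tau)\mu w$, $0\le\tau\le1$, at $x=0$. For large $j$ we have $b\le3a$ on the support of $\chi$. By \eqref{key}, $h|D||\psi|^2\le b|\psi|^2$, so
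\[
\int|\psi|^2|D|\Psi\,dy=\int\Psi\,|D||\psi|^2\,dy\le\frac{6a^2}{h\lambda}\int\chi|\psi|^2dy=\frac{6a}M\int\chi|\psi|^2dy.
\]
Combining this with \eqref{Psi}, for $\lambda\ge M$ and large $j$ we obtain
\[
\int\phi_j|\psi|^2dy\le\frac{C_2a}M\int w|\psi|^2dy,
\]
where $C_2$ depends only on $\chi$. Take $\mu:=C_2a/M$, and fix $M$ so large that $\mu\le a$ and $\pi\mu\le c_0a/2$. By \eqref{var}, the phase does not increase along the path:
\begin{equation}\label{nogain}
W_h[v_j+\phi_j](0)\le W_h[v_j+\mu w](0).
\end{equation}

Let $\gamma:=\epsilon^{(s+1)/(s+2)}$, which is $o(a)$. Since $v/w$ is smooth on the circle, Jackson's theorem gives $r_\pm\in\cR_N$ with $(N+1)h\le C\gamma$ and
\[
r_-+\gamma w\le v\le r_+-\gamma w,\qquad r_+-r_-\le C\gamma w.
\]
For large $j$, \eqref{nogain} and \eqref{sand} give
\[
W_h[v_j+\phi_j](0)\le W_0[v](0)+\pi\mu+C\gamma .
\]
Also $v_j+\phi_j\ge r_--Caw$, so \eqref{sand} gives, for every $X$,
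\[
W_h[v_j+\phi_j](X)\ge W_0[r_--Caw](X)-C\gamma.
\]
Subtract, use Proposition~\ref{P:phase}(ii), and let $j\to\infty$ and then $X\to+\infty$. For the initial condition $v+\phi$ we find
\[
\limsup_{X\to+\infty}\int_0^X\ue(x,\tfrac12)\,dx\le W_0[v](0)+\tfrac12c_0a+C\gamma.
\]
On the other hand, $\int_0^X\uw(x,\frac12)\,dx\to W_0[v+\phi](0)$. By \eqref{gain}, $\Delta_\epsilon(\frac12)\ge\frac12c_0a-C\gamma$, which proves the lemma.
\end{proof}

Part (ii) follows at once. For (iii), start from $v_0\in C_c^\infty$ with $v_0(y)=-y$ on $(0,1)$. At step $j\ge1$, apply the lemma to $v_{j-1}$ with $I=(2^{-j},2^{1-j})$ and $s=j+1$. This gives $\epsilon_j<1/j$ and $v_j=v_{j-1}+\phi_j$ with
\[
\Delta_{\epsilon_j}(\tfrac12)>j\epsilon_j,
\]
where $\|\phi_j\|_{C^j}$ is as small as we wish. By ($*$), this inequality survives all perturbations supported in $[0,1]$ with sup norm at most some $\varrho_j>0$. Choose the $\phi_j$ so that $\|\phi_j\|_{C^j}\le2^{-j}\min(1,\varrho_1,\dots,\varrho_{j-1})$. Then $v_j$ converges to a function $u_0\in C_c^\infty$ that satisfies all of the inequalities. \qed

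\section{Conclusion}\label{s:conclusion}
We have turned the weak limit of Miller and Xu into an estimate of optimal order for the true solution of the Cauchy problem. For smooth data of finite type the limit holds down to the scale of the oscillations, with no exceptional set. For the data of Corollary~\ref{C1} it holds uniformly for all $t\ge0$, including times much longer than $1/\epsilon$.

Several questions remain open. Our estimates concern integrals of $\ue$ and do not describe the wave profile. They also do not cover the modified reflectionless solutions on which the computations in \cite{MX} were performed. The constant in Theorem~\ref{T1} may depend on $T$, and we do not know for which non-rational data it can be chosen uniformly. Finally, for admissible data that are only of class $C^3$, we do not claim that the exponent $\frac12$ in Corollary~\ref{C2} is the best possible.

\end{document}
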